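\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\dichi}{\vec{\chi}_f}

\begin{document}
\title{Fractional coloring of planar digraphs with given digirth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How close to $1$ is the fractional dichromatic number of a planar digraph without short directed cycles? We prove that a planar digraph of digirth at least $g\ge4$ has a random feedback vertex set containing each vertex with probability at most $1/(g-2)$. Its fractional dichromatic number is therefore at most $1+1/(g-3)$, and this bound is best possible up to an additive $O(g^{-3})$. More generally, a fractional feedback vertex set of a planar digraph with all values at most $\varepsilon<1/2$ can be rounded with a loss of a factor $1/(1-2\varepsilon)$. The proof replaces each vertex by arcs between its incident faces and studies the level sets of the dual of a submodular flow problem.
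\end{abstract}

\section{Introduction}

Digraphs in this paper are finite and have no loops, and parallel arcs are allowed. The \emph{digirth} of a digraph $D$ is the length of a shortest directed cycle, and is infinite if there is none. A set of vertices is \emph{acyclic} if it induces no directed cycle, and the complement of an acyclic set is a \emph{feedback vertex set}. For $w:V(D)\to\R_{\ge0}$ and $S\subseteq V(D)$, write $w(S)=\sum_{v\in S}w(v)$. Let $\tau_w(D)$ be the minimum of $w(S)$ over all feedback vertex sets $S$, and write $\tau(D)$ when all weights are $1$.

A \emph{fractional feedback vertex set} is a function $y:V(D)\to\R_{\ge0}$ with $y(V(C))\ge1$ for every directed cycle $C$. Let $\tau_w^*(D)$ be the minimum of $\sum_v w(v)y(v)$ over all such functions. If $D$ has digirth at least $g$, then the constant function $1/g$ is a fractional feedback vertex set.

The \emph{fractional dichromatic number} $\dichi(D)$ is the least total weight of a nonnegative weighting of the acyclic sets in which the sets containing any given vertex have total weight at least $1$. For $0\le p<1$, we have $\dichi(D)\le1/(1-p)$ if and only if some random feedback vertex set contains each vertex with probability at most $p$. By linear programming duality, this holds if and only if $\tau_w(D)\le p\,w(V(D))$ for every $w\ge0$.

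Neumann-Lara \cite{NL} conjectured that every planar digraph of digirth at least $3$ can be partitioned into two acyclic sets, and Li and Mohar \cite{LM} proved this for digirth at least $4$. The number of acyclic sets in a partition cannot drop below two while a directed cycle is present, so the effect of a larger digirth has to be measured by a finer parameter. We refer to Hochst\"attler and Steiner \cite{HS} for fractional and circular parameters of this kind. We consider the following problem.

\begin{problem}\label{prob}
Determine the behavior of
\[
f(g)=\sup\{\dichi(D): D \mbox{ is a planar digraph of digirth at least } g\}.
\]
\end{problem}

Knauer, Valicov and Wenger \cite{KVW} constructed arbitrarily large planar digraphs of digirth $g$ and order $n$ with $\tau(D)\ge(n-1)/(g-1)$. Hence $f(g)\ge1+1/(g-2)$. Upper bounds come from the integrality gap of the weighted problem. Goemans and Williamson \cite{GW} proved that this gap is at most $3$ in planar digraphs, and their primal-dual method was later refined as follows.

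\begin{theorem}[Berman and Yaroslavtsev \cite{BY}]\label{thm:BY}
If $D$ is a planar digraph, then $\tau_w(D)\le\frac{12}{5}\tau_w^*(D)$ for every $w\ge0$.
\end{theorem}

Theorem~\ref{thm:BY} gives $f(g)\le1+12/(5g-12)$. For $g\ge5$ this is the best earlier bound that we know of. It leaves a factor of about $2.4$ in the order of $f(g)-1$ undetermined.

More is known for unit weights. Golowich and Rolnick \cite{GR} proved $\tau(D)\le3n/g$, and Esperet, Lemoine and Maffray \cite{ELM} proved $\tau(D)\le(2n-6)/g$ for $g\ge6$. The result closest to ours is the following.

\begin{theorem}[Dreyer, Pinlou and Valicov \cite{DPV}]\label{thm:DPV}
A planar digraph of order $n\ge3$ and digirth at least $g\ge3$ satisfies $\tau(D)\le(n-2)/(g-2)$.
\end{theorem}

Theorem~\ref{thm:DPV} does not bound $\dichi$. The usual way to simulate a weight is to duplicate a vertex, and this destroys planarity. Our main result shows that the ratio $1/(g-2)$ can nevertheless be achieved at every vertex simultaneously.

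\begin{theorem}\label{thm:random}
Let $D$ be a planar digraph of digirth at least $g\ge3$, and let $a,b\in V(D)$. There is a random feedback vertex set of $D$ that never contains $a$ or $b$, and contains each other vertex with probability at most $1/(g-2)$.
\end{theorem}

This answers Problem~\ref{prob} up to an error of order $g^{-3}$.

\begin{theorem}\label{thm:frac}
(i) If $D$ is a planar digraph of order $n\ge2$ and digirth at least $g\ge4$, then
\[
\dichi(D)\le\frac{(g-2)n}{(g-3)n+2}<1+\frac1{g-3}.
\]
(ii) For every $g\ge7$, some planar digraph $D$ of digirth $g$ satisfies
\[
\dichi(D)\ge1+\frac{1}{g-3+\frac{15}{g+4}}.
\]
Consequently,
\[
f(g)=1+\frac1{g-3}-O(g^{-3})=1+\frac1g+\frac3{g^2}+O(g^{-3}).
\]
\end{theorem}

Part (i) improves the bound from Theorem~\ref{thm:BY} for every $g\ge4$, and the bound $2$ of Li and Mohar for every $g\ge5$. For instance, the bound on $f(5)$ drops from $25/13$ to $3/2$. Part (ii) is included to keep the paper self-contained. It uses the coating construction of \cite{DPV}, where a sharper error term is obtained.

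We derive Theorem~\ref{thm:random} from a rounding theorem in which the fractional solution need not be constant.

\begin{theorem}\label{thm:round}
Let $D$ be a planar digraph, let $a,b\in V(D)$, and let $0<\varepsilon<1/2$. Suppose that $y$ is a fractional feedback vertex set with $y(v)\le\varepsilon$ for every $v$. Then there is a random feedback vertex set that never contains $a$ or $b$, and contains each other vertex $v$ with probability at most $y(v)/(1-2\varepsilon)$.
\end{theorem}

In particular, $\tau_w(D)\le\tau_w^*(D)/(1-2\varepsilon)$ whenever the fractional problem has an optimal solution with all values at most $\varepsilon$.

\medskip\noindent
{\bf Remark.} We do not determine $f(g)$ exactly, and our bounds give nothing useful for $g=3$. Taking expectations in Theorem~\ref{thm:random} gives a short new proof of Theorem~\ref{thm:DPV}, but does not improve it. The new content is the weighted statement and its consequences.

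\medskip
Section 2 collects the tools and develops the method. The three main theorems are proved in Section 3.

\section{Preliminaries}

\subsection{Tools}

A family $\U$ of nonempty proper subsets of a finite set $N$ is \emph{crossing} if $U\cap U'$ and $U\cup U'$ belong to $\U$ whenever $U,U'\in\U$, $U\cap U'\ne\emptyset$ and $U\cup U'\ne N$. In a digraph, let $\delta^+(U)$ and $\delta^-(U)$ be the sets of arcs leaving and entering $U$. We write $\one_U$ for the indicator function of $U$.

Edmonds and Giles proved that submodular flow systems are box-totally dual integral. We need the case in which the submodular function is the constant $-1$.

\begin{theorem}[Edmonds and Giles \cite{EG}; see {\cite[Chapter 60]{Sch}}]\label{thm:EG}
Let $H$ be a digraph with node set $N$ and arc set $A$, let $\U$ be a crossing family on $N$, and let $c:A\to\Z_{\ge0}$. Suppose that the linear program
\begin{equation}\label{eq:P}
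\min\Big\{\sum_{\alpha\in A}c(\alpha)x(\alpha)\ :\ x\ge0,\ \ x(\delta^+(U))-x(\delta^-(U))\ge1\ \ (U\in\U)\Big\}
\end{equation}
is feasible. Then \eqref{eq:P} and its dual
\begin{equation}\label{eq:D}
\max\Big\{\sum_{U\in\U}z(U)\ :\ z\ge0,\ \ \sum_{U\in\U}z(U)\big(\one_U(s)-\one_U(t)\big)\le c(\alpha)\ \ (\alpha=st\in A)\Big\}
\end{equation}
both have integer optimal solutions, and their optimal values are equal.
\end{theorem}

The next lemma is the standard passage from weights to distributions.

\begin{lemma}\label{lem:sep}
Let $D$ be a digraph and $q:V(D)\to\R_{\ge0}$. If $\tau_w(D)\le\sum_v w(v)q(v)$ for every $w:V(D)\to\Z_{\ge0}$, then some random feedback vertex set contains each vertex $v$ with probability at most $q(v)$.
\end{lemma}

\begin{proof}
Let $P$ be the set of vectors that are coordinatewise at least some convex combination of indicator vectors of feedback vertex sets. This is a rational polyhedron, and it is closed under increasing coordinates. It is therefore defined by inequalities $\sum_v w(v)x(v)\ge\beta$ with $w$ nonnegative and integral. Validity of such an inequality gives $\beta\le\tau_w(D)$. By hypothesis $q$ satisfies all of them, so $q\in P$. The corresponding convex combination is the required distribution.
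\end{proof}

\subsection{Replacing a vertex by arcs between faces}

Fix a drawing of a planar digraph $D$ in the plane. For an arc $e$, let $L(e)$ and $R(e)$ be the faces on its left and on its right, which may coincide. Call a set $U$ of faces \emph{closed} if $L(e)\in U$ implies $R(e)\in U$ for every arc $e$. The \emph{boundary} of a closed set $U$ is
\[
\partial U=\{e: R(e)\in U,\ L(e)\notin U\}.
\]
We also regard $\partial U$ as a plane digraph, whose vertices are the ends of these arcs. Let $\U$ be the family of closed sets other than the empty set and the set of all faces. These are the shores of the directed cuts of the dual digraph, as in the planar form of the Lucchesi--Younger theorem \cite{LY}.

A plane digraph is \emph{alternating} if incoming and outgoing arcs alternate in the cyclic order around every vertex.

\begin{lemma}\label{lem:closed}
(i) The family $\U$ is crossing.\\
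(ii) For every directed cycle $C$, the faces lying in the region on the right of $C$ form a member of $\U$.\\
(iii) If $U\in\U$, then $\partial U$ is nonempty and alternating. In particular, it contains a directed cycle.
\end{lemma}

\begin{proof}
Unions and intersections of closed sets are closed, which gives (i). For (ii), an arc outside $C$ has both of its faces in the same region of $C$, and an arc of $C$ has its right face in the region on the right.

For (iii), the dual of a plane graph is connected, so some arc has exactly one of its two faces in $U$. Since $U$ is closed, the arcs with this property are precisely those of $\partial U$. Now walk clockwise around a vertex $v$. An outgoing arc is crossed from left to right, and an incoming arc from right to left. Thus the walk enters $U$ exactly at the outgoing arcs of $\partial U$, and leaves $U$ exactly at the incoming arcs of $\partial U$. These two events alternate. Finally, every vertex of $\partial U$ has an outgoing arc in $\partial U$, so there is a directed cycle.
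\end{proof}

Deleting a vertex merges all the faces around it. We keep only part of this effect, and let a vertex act as an arc from one of its faces to another.

\begin{definition}\label{def:H}
The digraph $H(D)$ has the faces of $D$ as its nodes. For every vertex $v$ of $D$ and every ordered pair $(F,F')$ of distinct faces incident with $v$, it has an arc from $F$ to $F'$ with \emph{label} $v$.
\end{definition}

We ask for a positive \emph{net} flow in $H(D)$ across every directed cycle of $D$. This is more than is needed to meet the cycle, but it makes Theorem~\ref{thm:EG} applicable.

\begin{lemma}\label{lem:height}
Let $D$ be a plane digraph and $w:V(D)\to\Z_{\ge0}$. There are sets $U_1,\dots,U_r\in\U$, not necessarily distinct, such that $r\ge\tau_w(D)$ and the function $h=\one_{U_1}+\dots+\one_{U_r}$ satisfies
\begin{equation}\label{eq:osc}
|h(F)-h(F')|\le w(v)\quad\mbox{for all faces $F,F'$ incident with a vertex $v$.}
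\end{equation}
\end{lemma}

\begin{proof}
Give every arc of $H(D)$ with label $v$ the cost $w(v)$, and consider \eqref{eq:P} for $H(D)$ and $\U$.

To see that it is feasible, take each arc $e$ of $D$ with $L(e)\ne R(e)$, and add one unit to the arc of $H(D)$ from $R(e)$ to $L(e)$ whose label is the tail of $e$. For $U\in\U$, no unit enters $U$ because $U$ is closed, and exactly $|\partial U|\ge1$ units leave it.

By Lemma~\ref{lem:closed}(i) and Theorem~\ref{thm:EG}, there are integer optimal solutions $x$ of \eqref{eq:P} and $z$ of \eqref{eq:D}, with a common value $r$. Let $S$ be the set of labels of the arcs $\alpha$ with $x(\alpha)>0$. Since $x$ is integral, $w(S)\le r$.

Let $C$ be a directed cycle of $D$, and let $U\in\U$ be the set of faces on its right. Some arc $\alpha\in\delta^+(U)$ has $x(\alpha)>0$. Its label is incident with a face in each of the two regions of $C$, and hence is a vertex of $C$. Thus $S$ is a feedback vertex set, and $r\ge\tau_w(D)$.

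List each $U\in\U$ exactly $z(U)$ times to obtain $U_1,\dots,U_r$. The constraints of \eqref{eq:D} for the arcs from $F$ to $F'$ and from $F'$ to $F$ with label $v$ give \eqref{eq:osc}.
\end{proof}

For unit weights, Lemma~\ref{lem:height} corresponds to the result of \cite{DPV} that bounds $\tau(D)$ by the size of a packing of directed cycles whose arcs alternate around each vertex. With general weights the boundaries $\partial U_i$ may overlap, and their union need not be alternating. We will restore alternation by passing to the level sets of $h$.

\subsection{Alternating digraphs}

For $y:V(D)\to\R_{\ge0}$ and a subdigraph $K$ of $D$, define
\[
\ell(K)=\sum_{e\in E(K)}y(\mbox{tail of }e)=\sum_{v\in V(K)}d_K^+(v)\,y(v).
\]
If $y$ is a fractional feedback vertex set, then $\ell(K)\ge1$ whenever $K$ contains a directed cycle.

\begin{lemma}\label{lem:euler}
Let $D$ be a plane digraph, let $a,b\in V(D)$, and let $y$ be a fractional feedback vertex set with all values at most $\varepsilon<1/2$. For every closed set $U$,
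\[
\ell(\partial U)\le\frac{y\big(V(\partial U)\setminus\{a,b\}\big)}{1-2\varepsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $U\in\U$, since otherwise $\partial U$ is empty. Both sides are additive over the components of $\partial U$. Let $K$ be one component, and suppose that as a plane digraph it has $n$ vertices, $m$ arcs and $\varphi$ faces.

By Lemma~\ref{lem:closed}(iii), $K$ is alternating. Two arcs that are consecutive on the boundary walk of a face of $K$ are consecutive around their common vertex, so one is incoming there and the other is outgoing. Hence every face of $K$ is bounded by a closed directed walk. Such a walk contains a directed cycle, so the values of $y$ at the tails of its arcs sum to at least $1$. Each arc occurs twice in total on the boundary walks. Therefore
\[
\varphi\le2\ell(K).
\]
Every vertex of $K$ has outdegree at least $1$, and Euler's formula gives $m-n=\varphi-2$. It follows that
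\begin{align*}
\ell(K)&=y(V(K))+\sum_{v\in V(K)}\big(d_K^+(v)-1\big)y(v)\\
&\le y(V(K))+\varepsilon(m-n)\\
&\le y(V(K))+2\varepsilon\,\ell(K)-2\varepsilon .
\end{align*}
Since $y(a),y(b)\le\varepsilon$, we obtain
\[
(1-2\varepsilon)\ell(K)\le y(V(K))-2\varepsilon\le y\big(V(K)\setminus\{a,b\}\big).
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:random}, \ref{thm:frac} and \ref{thm:round}}

We begin with the rounding theorem.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:round}.} Fix a drawing of $D$. By Lemma~\ref{lem:sep}, it suffices to prove that every $w:V(D)\to\Z_{\ge0}$ satisfies
\begin{equation}\label{eq:goal}
\tau_w(D)\le\frac1{1-2\varepsilon}\sum_{v\in V(D)\setminus\{a,b\}}w(v)y(v).
\end{equation}
Take $U_1,\dots,U_r$ and $h$ from Lemma~\ref{lem:height}, and put
\[
W_t=\{F: h(F)\ge t\}\qquad(t=1,\dots,r).
\]
Every $U_i$ is closed, so $h(L(e))\le h(R(e))$ for every arc $e$. Hence every $W_t$ is closed.

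\medskip\noindent
{\bf (I)} \emph{We have $\sum_{i=1}^r\ell(\partial U_i)=\sum_{t=1}^r\ell(\partial W_t)$.}

For a closed set $U$, the difference $\one_U(R(e))-\one_U(L(e))$ equals $1$ if $e\in\partial U$ and $0$ otherwise. Since
\[
\sum_{i=1}^r\one_{U_i}=h=\sum_{t=1}^r\one_{W_t},
\]
each arc $e$ is counted exactly $h(R(e))-h(L(e))$ times on each side.

\medskip\noindent
{\bf (II)} \emph{A vertex $v$ belongs to $V(\partial W_t)$ for at most $w(v)$ values of $t$.}

Let $h_{\min}$ and $h_{\max}$ be the least and greatest values of $h$ on the faces incident with $v$. If $v$ is an end of an arc $e\in\partial W_t$, then both faces of $e$ are incident with $v$, and so
\[
h_{\min}\le h(L(e))<t\le h(R(e))\le h_{\max}.
\]
By \eqref{eq:osc}, at most $w(v)$ integers $t$ satisfy this.

\medskip
By Lemma~\ref{lem:closed}(iii), each $\partial U_i$ contains a directed cycle, so $\ell(\partial U_i)\ge1$. Applying (I), Lemma~\ref{lem:euler} and (II) in this order gives
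\begin{align*}
\tau_w(D)\le r&\le\sum_{i=1}^r\ell(\partial U_i)=\sum_{t=1}^r\ell(\partial W_t)\\
&\le\frac1{1-2\varepsilon}\sum_{t=1}^r y\big(V(\partial W_t)\setminus\{a,b\}\big)\\
&\le\frac1{1-2\varepsilon}\sum_{v\in V(D)\setminus\{a,b\}}w(v)y(v).
\end{align*}
This proves \eqref{eq:goal}. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:random}.} Apply Theorem~\ref{thm:round} with $y\equiv1/g$ and $\varepsilon=1/g$. Then $y(v)/(1-2\varepsilon)=1/(g-2)$. \hfill$\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:frac}(i).} Choose a pair $\{a,b\}$ of distinct vertices uniformly at random, and then choose a feedback vertex set as in Theorem~\ref{thm:random}. Each vertex belongs to it with probability at most
\[
p=\frac{n-2}{n}\cdot\frac1{g-2}.
\]
Hence $\dichi(D)\le1/(1-p)=(g-2)n/((g-3)n+2)$. \hfill$\Box$

\medskip
The lower bound follows from the next lemma. The idea of surrounding the vertices of a plane graph by touching directed cycles, with extra arcs that bypass the touching points, is from \cite{DPV}.

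\begin{lemma}\label{lem:example}
Let $g\ge7$ and $k=\lfloor(g+8)/5\rfloor$. There is a planar digraph $D$ of digirth $g$ and order $(g-2)k+3$ with $\tau(D)\ge k$.
\end{lemma}

\begin{proof}
Note that $k\ge3$, $5(k-2)\le g-2$ and $4k-6\le g$. Let $T$ be the graph on $\{1,\dots,k\}$ in which $i$ and $j$ are adjacent when $1\le|i-j|\le2$. It has $2k-3$ edges. Draw it so that its bounded faces are the triangles
\[
\Delta_j=\{j,j+1,j+2\}\qquad(1\le j\le k-2).
\]
Every vertex then has exactly one corner in the unbounded face.

Give the corners of $\Delta_j$ at $j$, $j+1$ and $j+2$ the sizes
\[
2,\qquad g+1-5j,\qquad 5j,
\]
respectively. These sizes are at least $2$ and sum to $g+3$. The sizes assigned at a vertex $i$ sum to at most $g-2$. Indeed, the sum is $2$ for $i=1$, it is $5(k-2)$ for $i=k$, and otherwise it is at most
\[
5(i-2)+\big(g+1-5(i-1)\big)+2=g-2.
\]
Give the remaining corner at $i$ the size that makes the total at $i$ equal to $g$. This size is also at least $2$.

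Around each vertex $i$ of $T$, draw a clockwise directed cycle $C_i$ of length $g$. For each edge $ij$ of $T$, let $C_i$ and $C_j$ touch in one common vertex, called a \emph{link}, placed on that edge. The cycles have no other common vertices. Each corner at $i$ contains as many arcs of $C_i$ as its size. In particular, no two links are consecutive on a cycle.

For the link $v$ of $C_i$ and $C_j$, add a \emph{bypass} arc from the predecessor of $v$ on $C_i$ to the successor of $v$ on $C_j$, and another with $i$ and $j$ interchanged. Each bypass is drawn so that it cuts off a triangle at $v$. Since links are not consecutive, the bypasses do not cross. Let $D$ be the resulting plane digraph. It has $gk-(2k-3)=(g-2)k+3$ vertices.

\medskip\noindent
{\bf (I)} \emph{The digirth of $D$ is $g$.}

For a bounded face $F$ of $D$, let $\sigma(F)$ be the number of arcs with $F$ on their right minus the number with $F$ on their left. There are three kinds of bounded faces.
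\begin{itemize}
\item The \emph{disc} inside $C_i$ has $\sigma=g$.
\item A \emph{small triangle} lies on the right of its bypass and on the left of two other arcs, so it has $\sigma=-1$. There are $4k-6$ small triangles.
\item The \emph{core} of $\Delta_j$, which is what remains after three small triangles are cut off, lies on the left of $(g+3)-3=g$ arcs. It has $\sigma=-g$.
\end{itemize}
Let $C$ be a directed cycle. Its length is the sum of $\sigma$ over the faces inside it if $C$ is clockwise, and minus that sum otherwise.

Suppose that $C$ is clockwise. Then the faces inside $C$ form a closed set. So a core inside $C$ has its three small triangles inside, and a small triangle inside $C$ has its two adjacent discs inside. Let $X$ be the set of indices of the discs inside $C$. Then $X\ne\emptyset$. If $|X|=1$, no other face is inside, and $C$ has length $g$. If $|X|\ge2$, at most $|X|-2$ triples $\Delta_j$ are contained in $X$, so at most $|X|-2$ cores are inside. The length of $C$ is then at least
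\[
g|X|-g(|X|-2)-(4k-6)\ge g.
\]

Suppose that $C$ is counterclockwise. Now $L(e)$ is inside $C$ whenever $R(e)$ is. Each disc is adjacent to a small triangle whose bypass has the unbounded face on its left, so no disc is inside $C$. Every small triangle inside $C$ forces a core to be inside. Hence at least one core is inside, and $C$ has length at least $g$.

The cycles $C_i$ have length exactly $g$, which proves (I).

\medskip\noindent
{\bf (II)} \emph{Every feedback vertex set $S$ of $D$ has at least $k$ vertices.}

Let $M$ be the set of links in $S$. The edges of $T$ corresponding to $M$ form a spanning subgraph of $T$ with at least $k-|M|$ components. For the vertex set $I$ of such a component, put
\[
Z_I=\Big(\bigcup_{i\in I}V(C_i)\Big)\setminus M.
\]
Every vertex $u\in Z_I$ has an out-neighbor in $Z_I$. To see this, choose $i\in I$ with $u\in V(C_i)$. If the successor of $u$ on $C_i$ is not in $M$, it will do. Otherwise that successor is the link of $C_i$ and some $C_j$ with $j\in I$, and a bypass leads from $u$ to a vertex of $C_j$ that is not a link.

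Thus $Z_I$ contains a directed cycle, and so it contains a vertex of $S$. This vertex is not in $M$, so it is not a link and lies on only one of the cycles $C_i$. Different components therefore give different vertices, and $|S|\ge|M|+(k-|M|)=k$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:frac}(ii).} Let $D$ be the digraph of Lemma~\ref{lem:example}, of order $n=(g-2)k+3$. Its acyclic sets have at most $n-k$ vertices. Since $k\ge(g+4)/5$,
\[
\dichi(D)\ge\frac n{n-k}=1+\frac1{g-3+3/k}\ge1+\frac1{g-3+\frac{15}{g+4}}.
\]
Together with part (i), this gives
\[
0\le1+\frac1{g-3}-f(g)\le\frac{15}{(g+4)(g-3)^2}\qquad(g\ge7),
\]
and the asymptotic formula follows. \hfill$\Box$

\end{document}
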